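# Subcomplete forcing: the hull condition, Radin forcing, and CH without ♦

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize subcompleteness, up to forcing equivalence, by a test carried out in the ground model. Consequently Jensen's hull condition is redundant up to forcing equivalence, and SCFA is equivalent to ∞-SCFA. The test yields a combinatorial criterion that covers every Radin forcing, as well as supercompact and extender-based Prikry forcing. We also show, from a supercompact cardinal, that SCFA and the Dee-complete forcing axiom are jointly consistent with CH. Thus SCFA + CH implies neither ♦ nor the existence of a Suslin tree.

## 1. Introduction

Jensen's subcomplete forcings add no reals, may change cofinalities, and can be iterated [J1]. Their forcing axiom is called SCFA. We address three basic questions about them.

**What does the definition say?** Jensen's definition includes a technical condition on Skolem hulls. Fuchs and Switzer [FS] dropped it and called the resulting class ∞-subcomplete. Whether the two classes agree up to forcing equivalence, and whether their forcing axioms are equivalent, are stated as open in [Sw] and [SS, §1.1].

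**Theorem A.** *For a poset P the following are equivalent.*

1. *P is ∞-subcomplete.*
2. *P passes the real test (Definition 3.1).*
3. *For some cardinal ε, the lottery sum of ε copies of P is subcomplete.*

*Hence every ∞-subcomplete poset has the same generic extensions as a subcomplete poset, and SCFA is equivalent to ∞-SCFA.*

**Which Prikry-type forcings are subcomplete?** This has been studied one forcing at a time. Jensen treated Prikry forcing [J1], Fuchs treated Magidor forcing of length ω₁ [F1], and Minden treated diagonal Prikry forcing [M]. Fuchs also derived a parametric form of subcompleteness from sufficient distributivity [F2].

Let D ⊆ P be dense and open. Say that p *captures* D if for every decreasing sequence ⟨pₙ : n<ω⟩ below p there is a decreasing sequence ⟨qₙ⟩ with qₙ ≤ pₙ for all n and q₀ ∈ D. Call P *capturing* if, for any 𝔠 = 2^ℵ₀ dense open sets, densely many conditions capture all of them.

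**Theorem B.** *Every poset with a capturing dense subset is subcomplete. In particular, Radin forcing with any measure sequence is subcomplete. So is every forcing with a length function, 𝔠⁺-closed direct extensions and the strong Prikry property.*

**What does SCFA say under CH?** Jensen's model of SCFA satisfies ♦ [J2], and Sakai recently obtained SCFA + ♦⁺ [Sa]. All models of SCFA + CH that we know from the literature satisfy ♦.

Another axiom compatible with CH is DCFA, the forcing axiom for <ω₁-proper Dee-complete posets. It implies that all Aronszajn trees are special ([Sh, Ch. V]; see also [A, J2]). Two forcing axioms that are separately compatible with CH need not be jointly so [ALM].

**Theorem C.** *If there is a supercompact cardinal, then some forcing extension satisfies SCFA + DCFA + CH. In that extension every Aronszajn tree is special and ♦ fails.*

We do not settle whether SCFA is consistent with 𝔠 > ℵ₂.

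**Sources of the methods.** The ultrapower in Section 3 is Jensen's liftup. The limits in Section 6 are a version of Miyamoto's nice limits [Mi]. Section 7 follows the outline of Shelah's no-new-reals theorem. Jensen's handwritten notes [J3] contain iteration theorems for classes he calls Dee-subproper and ω₁-subproper. We do not use those notes, and our iteration arguments may overlap with them. The step that brings all of SCFA within reach is Proposition 5.3, which applies to every ∞-subcomplete poset.

## 2. Definitions

We write q ≤ p when q is stronger than p, and δ(P) for the least size of a dense subset of P. The forcing axiom for a class says that any ℵ₁ dense subsets of a poset in the class are met by a filter.

A structure N = (L_τ[A], ∈, A∩L_τ[A]) satisfying ZFC⁻ is *θ-suitable* if θ<τ and H_θ ⊆ N. As in [FS, Sa], τ may be any ordinal. We always assume P, 𝒫(P), ℝ ∈ H_θ.

A countable X ≺ N is *full* if its transitive collapse N̄, with its predicate, has the following property. There is a model M̄ = L_γ(N̄) of ZFC⁻ in which N̄ is *regular*: every function in M̄ from an element of N̄ into N̄ belongs to N̄. A filter g on P∩X is *X-generic* if it meets every dense set in X.

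The cardinal θ *verifies the ∞-subcompleteness* of P if the following holds. Whenever N is θ-suitable, X ≺ N is full, P, θ, s ∈ X, and g is X-generic, some condition forces that there is an elementary π: X → N which fixes P, θ, s and satisfies π[g] ⊆ G.

The poset P is *∞-subcomplete* if all large θ verify this. It is *subcomplete* if one can also require

Hull^N(δ(P) ∪ π[X]) = Hull^N(δ(P) ∪ X).

We use two standard facts ([J1, Ch. 3], [Sa, §2.3]).

* In the definition of ∞-subcompleteness, it suffices to consider those X that contain one fixed parameter.
* If G is generic, then N[G], with predicates A and G, is θ-suitable in V[G]. If X is full and G∩X is X-generic, then X[G] is a full elementary submodel of N[G].

## 3. Removing the hull condition

A *dense family* is a sequence ⟨D_r : r∈ℝ⟩ of dense open subsets of P.

**Definition 3.1.** P *passes the real test* if the following holds for all large θ. For all N, X, s, g as above and every real x, there are, in V,

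* an elementary π: X → N fixing P, θ, s, and
* a filter h ⊇ π[g] on P that meets D_x for every dense family ⟨D_r⟩ ∈ π[X].

The real x need not belong to X. The next lemma turns a single instance of the test into a condition forcing the full conclusion of subcompleteness.

**Lemma 3.2.** *Let N = L_τ[A] ⊨ ZFC⁻ with ℝ ∈ N. Let X ≺ N be full, with P, ε ∈ X, where ε is a cardinal. Assume that N ⊨ |P|, |ℝ| ≤ ε and that N = Hull^N(ε ∪ X). Then there is F: N → N with the following properties.*

*(a) After coding A and F into one predicate A′, we have (N,F) = L_τ[A′] ⊨ ZFC⁻, and X is a full elementary submodel of this structure.*

*(b) For every X-generic g and every s ∈ X there is a real x with the following property. Suppose that*

* *π: X → N is elementary and fixes P and s;*
* *π[X] is closed under F;*
* *h ⊇ π[g] is a centered subset of P meeting D_x for every dense family in π[X].*

*Then some condition forces that there is an elementary π′: X → N with π′(s) = s, π′[g] ⊆ G and N = Hull^N(ε ∪ π′[X]).*

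*Proof.* Let σ: N̄ → N invert the collapse of X, and let M̄ witness fullness. Every element of N has the form f(ξ) with f ∈ X and ξ<ε. Hence N = ⋃{σ(a) : a∈N̄}.

Form the ultrapower of M̄ from pairs (f,b), where f ∈ M̄, dom f ∈ N̄ and b ∈ σ(dom f). All subsets of dom f in M̄ lie in N̄, so this is well defined. Collection and choice in M̄ give Łoś's theorem. By regularity, the resulting elementary map σ̃: M̄ → M extends σ and sends N̄ to N. The model M may be ill-founded, but N belongs to its well-founded part.

*A rank.* Read each real r as coding a set of formulas in the variables v₀, v₁, … and a set of *marked* integers. A *position* is a triple (r,t,p), with t = ⟨aᵢ : i<n⟩ ∈ N^{<ω} and p ∈ P, such that:

* t satisfies in N every coded formula whose free variables are among v₀, …, v_{n−1};
* aᵢ ∈ P and p ≤ aᵢ for every marked i<n.

A *challenge* to this position is a pair (a,q) with a ∈ N and q ≤ p. An *answer* to the challenge is a position (r,t′,p′) such that t′ properly extends t, p′ ≤ q, and a = f(ξ) for some entry f of t′ and some ξ<ε. These notions are absolute between M and V.

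Work in M. Define recursively that ρ(z) ≥ α if, for each β<α, every challenge to z has an answer z′ with ρ(z′) ≥ β. Let ρ(z) be the largest such α, or ∞ if there is no bound. We use the convention ∞<∞. The positions form a set, so the ordinal ranks are bounded. Therefore, for β an ordinal or ∞,

(1) ρ(z) > β if and only if every challenge to z has an answer of rank ≥ β.

Strengthening the condition in a position does not lower its rank.

Say that a *settles* the position (r,t,q) if all answers to (a,q) have rank < ρ(r,t,q). This persists when q is strengthened. Every position (r,t,p) can be strengthened to a settled one. This is trivial for rank ∞, and otherwise it follows from (1) with β = ρ(r,t,p). Hence

D_r^t = {q : (r,t,q) is a settled position, or no q′ ≤ q makes (r,t,q′) a position}

is dense and open.

For each settled (r,t,q), choose the N-least element that settles it. For fixed t, regularity shows that the chosen elements form a set in N of size at most ε. Let f^t be the N-least function on ε whose range includes this set. Put F(t) = (⟨D_r^t : r∈ℝ⟩, f^t), and put F = ∅ elsewhere. Regularity gives F(t) ∈ N.

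*Proof of (a).* The function F is definable in M from N, P and ε. So F = σ̃(F̄) for some F̄ ∈ M̄, and σ: (N̄,F̄) → (N,F) is elementary. By regularity, (N̄,F̄) ⊨ ZFC⁻. Constructing from the combined predicate stays inside N̄ and recovers all of it. The same M̄ witnesses fullness.

*Proof of (b).* Enumerate X as ⟨eᵢ : i<ω⟩ with e₀ = s. Let x code the complete type of this sequence and mark those i with eᵢ ∈ g. Suppose that π and h are given, and put tₙ = ⟨π(eᵢ) : i<n⟩ ∈ π[X].

Choose qₙ ∈ h ∩ D_x^{tₙ}. Since h is centered and contains the marked entries of tₙ, the second alternative in the definition of D_x^{tₙ} fails. So zₙ = (x,tₙ,qₙ) is a settled position.

The function f^{tₙ} belongs to π[X], so it is an entry of t_m for all large m>n. For such m, take q ≤ qₙ, q_m. Then (x,t_m,q) answers the chosen settling challenge to zₙ, and so

ρ(z_m) ≤ ρ(x,t_m,q) < ρ(zₙ).

In V, call a position *good* if its rank begins an infinite descending sequence in Ord^M ∪ {∞}. We have shown that z₁ is good. By (1), every challenge to a good position has a good answer.

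Let G ∋ q₁ be generic over V. If (x,t,p) is good and a ∈ N, then the conditions occurring in good answers to (a,p) are dense below p. So in V[G] we can start at z₁ and build a sequence of good positions with conditions in G, answering challenges with first coordinates e₀, e₁, … in turn.

The finite sequences in these positions have a union ⟨aᵢ : i<ω⟩. Put π′(eᵢ) = aᵢ. Then π′ is elementary, fixes s, and maps g into G. Each eᵢ belongs to Hull^N(ε ∪ π′[X]), so this hull is N. ∎

**Proof of Theorem A.**

(1)⇒(2). Enumerate X as ⟨eᵢ⟩. Consider the tree of finite sequences ⟨(aᵢ,pᵢ) : i<n⟩ such that:

* eᵢ ↦ aᵢ is a partial elementary map that fixes the required parameters;
* the pᵢ form a decreasing sequence of conditions;
* pᵢ ≤ aᵢ if eᵢ ∈ g;
* pᵢ ∈ (aᵢ)_x if aᵢ is a dense family.

By (1), this tree has an infinite branch in a generic extension. Hence it has one in V. Such a branch gives π and h.

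(2)⇒(3). Choose a strong limit cardinal ε large enough to serve as θ in the test. Then |H_ε| = ε, and the lottery sum P′ of ε copies of P has δ(P′) = ε.

Consider an instance θ, N, X, s, g of subcompleteness for P′. The filter g selects a copy of P whose index lies in X. Add this index, and P′, P, θ, to s, and regard g as a filter on P.

Let k: N₀ → N invert the collapse of C = Hull^N(ε ∪ X). Since H_ε ⊆ C, the structure N₀ is ε-suitable, and k fixes P and ε. Apply Lemma 3.2 to N₀ and k⁻¹[X]. By part (a), the real test applies to (N₀,F), and it supplies the π and h required in part (b). Some condition therefore forces the existence of π′ as in (b). The map kπ′k⁻¹ fixes s and maps g into G, and the hull of its range together with ε is C.

(3)⇒(1). We may assume ε ∈ X. Apply the subcompleteness of P′ inside its first copy of P.

Finally, the forcing axiom for P′ implies the forcing axiom for P. ∎

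## 4. Prikry-type forcing

### 4.1. The criterion

Suppose that P has a capturing dense subset, and let θ, N, X, s, g be given. By elementarity, choose in X a capturing dense set P* ⊆ P and a dense set E ⊆ P* of size δ = δ(P).

*Claim. For every real x there is a filter h ⊇ g that meets D_x for every dense family of P\* belonging to X.*

List these sets D_x as D⁰, D¹, …. Let ⟨pₙ⁰⟩ be a decreasing sequence in P* that generates g. For each dense family in X, some pₙ⁰ captures all members of the family, by genericity.

Suppose that ⟨pₙᵏ⟩ₙ is decreasing and termwise below ⟨pₙ⁰⟩. A tail of it lies below a condition capturing Dᵏ. So there is a decreasing sequence with pₙ^{k+1} ≤ pₙᵏ for all n and p₀^{k+1} ∈ Dᵏ. The diagonal sequence ⟨p_k^k⟩ generates the required filter. This proves the claim.

Apply the claim to downward closures of dense subsets of E. It shows that h∩E is a centered subset of E meeting D_x for every dense family of E in X.

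Put ε = max(δ,𝔠), and collapse Hull^N(ε ∪ X). This hull includes E and ℝ, so the collapse fixes all reals and maps E isomorphically onto its image. Apply Lemma 3.2 to that image with π the identity, after adding P and θ to s. We obtain a condition forcing that there is an elementary π′: X → N which fixes s, maps g into G, and satisfies

Hull^N(ε ∪ π′[X]) = Hull^N(ε ∪ X).

If δ ≥ 𝔠, we are done. If δ < 𝔠, also include in s an injection from E into ℝ. Then π′ fixes E∩X pointwise, so g ⊆ G, and the identity map witnesses subcompleteness. This proves the first sentence of Theorem B.

For example, a forcing that adds no 𝔠-sequences is subcomplete, because any member of ⋂_r D_r captures every D_r.

### 4.2. Forcings with a length function

The precise hypotheses for the last sentence of Theorem B are that there is ℓ: P → ω such that:

* q ≤ p implies ℓ(q) ≥ ℓ(p);
* every decreasing sequence of length at most 𝔠 on which ℓ is constant has a lower bound with the same value of ℓ;
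* for every p and every dense open D, there are p* ≤ p with ℓ(p*) = ℓ(p) and n<ω such that all q ≤ p* with ℓ(q) ≥ n lie in D.

Such a p* captures D. Indeed, a decreasing sequence below p* either has unbounded lengths and enters D, or has a lower bound, which can be extended into D. The second hypothesis lets us handle 𝔠 dense sets in succession. So P is capturing.

These hypotheses are standard properties of tree Prikry forcing, supercompact Prikry forcing, and the Gitik–Magidor forcing with an ω-sequence of extenders. See [G] for these forcings.

### 4.3. Diagonal Prikry forcing

We first illustrate the method for Radin forcing on Minden's forcing. Let K be a discrete set of measurable cardinals with normal measures U_κ. A condition (s,A) has a finite stem s with s(κ)<κ, and sets A(κ) ∈ U_κ for κ ∈ K∖dom s.

Fix a dense open D. Call a stem *good* if some condition with that stem captures D, and *bad* otherwise. Any 𝔠 conditions with the same stem have a common extension. So it suffices to show that all stems are good.

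Suppose that Y ∈ U_κ and that (s∪{(κ,ν)}, A_ν) captures D for every ν ∈ Y. Since sup(K∩κ)<κ, we may assume that A_ν↾κ is independent of ν. Let A agree with this common value below κ, let A(κ) = Y, and let A be the intersection of the A_ν above κ. In a decreasing sequence below (s,A), either κ enters the stem, or a single ν can be added at κ to every term. So (s,A) captures D.

Thus a bad stem stays bad under almost every one-point extension. If s were bad, we could choose A(κ) so that its points preserve the badness of all bad t ⊇ s with dom(t∖s) ⊆ κ. Then no extension of (s,A) would lie in D, a contradiction.

### 4.4. Radin forcing

We use the usual class 𝒰 of measure sequences [G, §5]. A member u consists of a cardinal κ(u) followed by measures u(τ), for 0<τ<lh(u), that concentrate on 𝒰. If u has measures, then for some elementary j with critical point κ(u),

A ∈ u(τ) if and only if u↾τ ∈ j(A), for A ⊆ V_{κ(u)}.

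Let ℱ(u) be the intersection of these measures, or {∅} if there are none. Write v<u for v ∈ V_{κ(u)}, and A↾v for A∩V_{κ(v)}. Put

A⁺ = {v : A↾v belongs to some measure of v}.

Evaluating at u↾τ gives the following standard facts.

* **(R1)** The measures are closed under diagonal intersections indexed by V_{κ(u)}.
* **(R2)** Suppose B_v ∈ ℱ(v) for u(τ)-almost all v. Then there is B such that B↾v = B_v for u(τ)-almost all v, and B ∈ u(τ′) for 0<τ′<τ.
* **(R3)** A⁺↾u ∈ u(τ) if and only if A↾u ∈ u(τ′) for some 0<τ′<τ.
* **(R4)** If A ∈ ℱ(u), then for u(τ)-almost all v, the set A↾v belongs to every measure of v.

Fix w ∈ 𝒰. A *stem* is a finite <-chain in 𝒰 with top w. The *gap* of a point u of the stem is the set of v<u that lie above all earlier points of the stem. A condition p is a stem together with a set A_u^p ∈ ℱ(u), contained in the gap of u, for each of its points u.

We have q ≤ p if the stem of q includes that of p and the following holds for each point v of q. If u is the least point of p with v ≤ u, then A_v^q ⊆ A_u^p, and v ∈ A_u^p unless v = u. The usual presentations of Radin forcing have this poset as a dense subset.

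Fix a dense open D, and define good and bad stems as in §4.3. Again it suffices to show that every stem is good.

**Lemma 4.1.** *Let u be a point of a stem s, and let A ∈ u(τ) be a subset of its gap. If s∪{v} is good for all v ∈ A, then s is good.*

*Proof.* For v ∈ A, choose a capturing condition q_v with stem s∪{v}. Let B_v and C_v be its sets at v and at u. Shrink A so that the q_v agree at all points of s below u, and so that B_v = B↾v with B as in (R2). Let C consist of those y in the gap of u that belong to C_v for every v ∈ A with v<y. By (R1)–(R3),

E = C ∩ (B ∪ A ∪ A⁺) ∈ ℱ(u).

Define p with stem s as follows. Use the common sets below u, use E at u, and intersect the sets of all the q_v at each point above u. We show that p captures D.

Let ⟨pₙ⟩ be decreasing below p. Let z be the least point that occurs in some pₙ, equals u or lies in the gap of u in s, and belongs to A∪A⁺. Such a point exists because u ∈ A⁺. Discarding finitely many terms, assume that z occurs in every pₙ. All points of the pₙ in this gap below z belong to B∖(A∪A⁺).

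If z ∈ A, put v = z. Otherwise A↾z belongs to a measure of z. By (R4) and countable completeness, choose v ∈ A∩⋂ₙ A_z^{pₙ} such that each A_z^{pₙ}↾v belongs to all measures of v. Insert v into each pₙ. Give it the set A_z^{pₙ}↾v, or ∅ if v has no measures, and keep at z only the points above v.

The sequence remains decreasing. This is immediate if v has measures. If v has none, then B↾v = ∅, so no pₙ has a point in the gap below v.

Now every term contains v. Let y<v be a point of some term lying in the gap. Since y ∉ A⁺, both A and A⁺ are null for every measure of y, by (R3). The set attached to y is included in E. Hence B↾y belongs to all measures of y.

We may therefore intersect with B the sets attached to v and to all such y. This gives a decreasing sequence of conditions. In the gap, its points and sets below v lie in B_v. Its points and sets above v lie in C_v, by the definition of C. So the sequence lies below q_v. Since q_v captures D, so does p. ∎

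Suppose that s is bad. Let u ∈ s have measures, and let t ∈ V_{κ(u)} be such that s∪t is a bad stem. By Lemma 4.1, the set of v for which s∪t∪{v} is a bad stem belongs to ℱ(u). Let A_u be the diagonal intersection of these sets over t, restricted to the gap of u.

Consider the condition with stem s and these sets A_u. The stem of any extension arises by adding its new points in increasing order, and each addition preserves badness. So no extension lies in D, a contradiction. This completes the proof of Theorem B. ∎

## 5. Subcomplete forcing lifts towers

A *tower of length α<ω₁* in a structure is a continuous increasing sequence 𝐗 = ⟨Xᵢ : i≤α⟩ of countable elementary submodels with ⟨X_j : j≤i⟩ ∈ X_{i+1} for i<α. We also index towers by other closed intervals of countable ordinals.

We recall the two properties in the definition of DCFA [Sh, Ch. V; A]. In both, θ is a large regular cardinal.

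The poset Q is *<ω₁-proper* if, for every tower in H_θ with Q ∈ X₀, every p ∈ Q∩X₀ has an extension that is (Xᵢ,Q)-generic for all i.

The poset Q is *Dee-complete* (for a simple, countably complete system) if there are a formula ψ and a parameter e with the following property. Let Z ≺ H_θ be countable and contain Q, e and a condition p. Use bars for the transitive collapse. For y ∈ H_{ω₁}, let 𝒢_y be the set of Z̄-generic filters K ∋ p̄ such that H_{ω₁} ⊨ ψ(K,Z̄,Q̄,ē,p̄,y). Then:

* **(D1)** any countably many of the sets 𝒢_y have a common member;
* **(D2)** for some y, the preimage in Z of each member of 𝒢_y has a lower bound in Q.

Now let N be θ-suitable. Towers in N will always consist of full models and have Q and H_θ in their first model. Parameters u always include Q and H_θ.

Let G be Q-generic. A *lift of X over u* is a model Y ≺ N[G] such that X is isomorphic to Y∩N by a map fixing u. A *lift of a tower 𝐗 over u* is a tower 𝐘 in N[G] such that each Yᵢ is a lift of Xᵢ over u.

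Lifts of full models are full. Lifts compose in two-step extensions. A lift Y of X contains the same elements of H_{ω₁}^V as X does.

We say that Q *lifts* 𝐗 if, for all u ∈ X₀ and p ∈ Q∩X₀, some q ≤ p forces that 𝐗 has a lift over u.

**Lemma 5.1 (Reflection).** *Let 𝐗 be a tower in N = L_τ[A] with top X_α, and suppose 𝐗 ∈ Z ≺ N. Put τ′ = sup(X_α∩τ) and N′ = L_{τ′}[A]. Then N′ ≺ N, N′ ∈ Z, N′ is θ-suitable, and 𝐗 is a tower in N′. If Q lifts 𝐗 as a tower in N′, then for given u and p, the condition q and a name for the lift can be found in Z.*

*Proof.* By Collection and elementarity, X_α contains bounds for witnesses to any formula with parameters in L_ξ[A], for ξ ∈ X_α. The Tarski–Vaught test gives N′ ≺ N. The other assertions about N′ follow, and also N′[G] ≺ N[G].

Suppose that 𝐘 is a lift in N′[G]. Collapse its top model and record the images of all its models. This gives a hereditarily countable object, which lies in N[G]. Any elementary embedding of the collapse into N′[G] that sends the image of u back to u produces another lift. The existence of such an embedding is the ill-foundedness of a tree in N[G]. So a lift exists in N[G].

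Being a lift in N′[G] is a first-order property in N[G]. Apply the forcing theorem in N and the elementarity of Z. ∎

The same argument reflects into Z a condition and a name for an elementary embedding of a hereditarily countable structure into N′ that has finitely many prescribed values and sends a given subset into G. It only requires these data to lie in Z.

**Lemma 5.2.**

*(a) Let 𝐗 have length α+1. Suppose that Q lifts 𝐗↾[0,α] in the corresponding N′, and lifts the one-model tower X_{α+1}. Then Q lifts 𝐗.*

*(b) Let 𝐗 have limit length α. Let 0 = α₀<α₁<⋯ be cofinal in α, with αₙ a successor for n>0. In V[G], suppose that π: X_α → N is elementary and fixes u, and that G∩X′ is X′-generic, where X′ = π[X_α]. Suppose also that:*

* *𝐘ⁿ ∈ X′[G] is a lift of 𝐗↾[αₙ,α_{n+1}) over u;*
* *the first model of 𝐘ⁿ contains all earlier 𝐘ᵐ;*
* *every element of X′ belongs to a model of some 𝐘ⁿ.*

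*Then the concatenation of the 𝐘ⁿ, followed by X′[G], is a lift of 𝐗 over u.*

*Proof.* For (a), use Lemma 5.1 to find in X_{α+1} a condition q ≤ p and a name for a lift of the lower part. Below q, lift X_{α+1} over u and this name.

For (b), only continuity at α needs checking. Each model in 𝐘ⁿ is a countable element of X′[G], and hence a subset of it. The union of these models is an elementary submodel of N[G] that includes X′. So the union is X′[G]. ∎

**Proposition 5.3.** *If θ verifies that Q is ∞-subcomplete, or that Q is <ω₁-proper, then Q lifts every tower in every θ-suitable structure.*

*Proof.* In the <ω₁-proper case, take a condition generic for all Xᵢ∩H_θ and put Yᵢ = Xᵢ[G].

In the ∞-subcomplete case, induct on the length α. For α = 0, apply the definition to an X₀-generic filter containing p. Successor steps are Lemma 5.2(a).

Let α be a limit, and enumerate X_α as ⟨xₙ⟩. Choose the αₙ as in Lemma 5.2(b), with xₙ ∈ X_{α_{n+1}}. Put q₀ = p. By induction and Lemma 5.1, choose q_{n+1} ≤ qₙ and a name Ẏⁿ, both in X_{α_{n+1}}, such that q_{n+1} forces Ẏⁿ to be a lift of 𝐗↾[αₙ,α_{n+1}) over

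(u, x₀, …, x_{n−1}, Ẏ⁰, …, Ẏ^{n−1}).

If xₙ is a dense open subset of Q, also arrange that q_{n+1} ∈ xₙ.

The qₙ generate an X_α-generic filter. So some condition forces that there is an elementary π: X_α → N fixing u and p with all π(qₙ) ∈ G. We may take this condition below p.

Let Nₙ′ be the initial segment used for the n-th block. Applying elementarity one formula at a time gives π(Nₙ′) ≺ N. Also π(Xᵢ) = π[Xᵢ] is isomorphic to Xᵢ over u, for i<α. Hence π(Ẏⁿ)^G is a lift of the n-th block of 𝐗 over u. Its first model contains the earlier lifted blocks and π(x₀), …, π(x_{n−1}). Lemma 5.2(b) finishes the proof. ∎

## 6. The iteration

### 6.1. Limits

We use increasing chains of complete Boolean algebras B_γ, each a complete subalgebra of the later ones, with B₀ trivial. Write b|γ for the projection of b to B_γ, and put B_λ/G_γ = {b ∈ B_λ : b|γ ∈ G_γ}.

A *plan below a limit ordinal λ* is a rooted tree T of height ω without maximal nodes, labelled as follows. Each node t carries an ordinal γ_t<λ and a nonzero b_t ∈ B_{γ_t}. The immediate successors t′ of t satisfy γ_{t′} ≥ γ_t, and the elements b_{t′}|γ_t form a partition of b_t. Writing Tₙ for the n-th level, put

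T|α = ⋀ₙ ⋁_{t∈Tₙ} (b_t|α).

If t is the root, then T|γ_t = b_t. We verify below that

(2) (T|β)|α = T|α whenever α ≤ β < λ.

Given (2), let B_λ be the completion of the set of threads ⟨c ∧ T|β : α≤β<λ⟩, where T is a plan, c ∈ B_α and 0<c≤T|α. Threads are ordered by eventual comparison. This set contains the constant threads and is closed under nonzero meets with them. Hence each B_α is a complete subalgebra of B_λ, the terms of a thread are its projections, and a thread is the infimum of its terms.

Let [T] be the thread ⟨T|β : β<λ⟩. Then

(3) [T] = ⋀ₙ ⋁_{t∈Tₙ} b_t.

The inequality ≥ is clear. Conversely, suppose that a generic G contains [T]. Then G contains the label of the root. If b_t ∈ G, a unique immediate successor t′ has b_{t′}|γ_t ∈ G. By the partition requirement, no other node t″ on that level has b_{t″}|γ_{t′} ∈ G. Since T|γ_{t′} ∈ G, we get b_{t′} ∈ G. So G contains the labels along an infinite branch.

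*Proof of (2).* Induct on β, for all plans simultaneously. It suffices to treat β = α+1 and limit β. The inequality ≤ is clear. For the converse, let G_α contain T|α, and call t *alive* if b_t|α ∈ G_α. We find b ≤ T|β with b|α ∈ G_α.

* If some alive t has γ_t ≥ β, take b = b_t|β.
* If all alive t have γ_t ≤ α, take b ∈ G_α below T|α forcing this.
* Otherwise β is a limit, all alive nodes have γ_t<β, and some alive t has γ_t>α. Take c ∈ G_α below b_t|α forcing that all alive nodes have stage below β. The nodes t′ extending t with c∧b_{t′} ≠ 0, relabelled by c∧b_{t′}, form a plan T′ below β. Take b = [T′]. Then b|α = c, and b ≤ T|β by (3). ∎

These limits have three properties that we need.

**(I1) Fusion.** Suppose that we have definitions of a *state at stage γ<λ*, which is an object in V[G_γ], and of one state *succeeding* another. Suppose it is forced that for every state at a stage γ there are γ′ ∈ [γ,λ) and a condition in B_{γ′}/G_γ forcing a succeeding state at stage γ′. Then for any state at stage β, some condition in B_λ/G_β forces an infinite sequence of successive states starting from it.

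To see this, let c ∈ G_β force that a given name denotes a state. Build a plan with root label (β,c), attaching a name for a state to each node. At a node t, partition b_t to decide the next stage and condition. Then [T]|β = c, and (3) gives the sequence.

**(I2) Continuity.** Let X ≺ N contain the iteration and a limit ordinal λ. Let g be X-generic for B_λ, and let G be V-generic. If g∩B_γ ⊆ G for all γ ∈ X∩λ, then g ⊆ G.

Indeed, every member of g lies above some c∧[T] ∈ g with c, T ∈ X. By (3) and genericity, g contains a label b_t with t ∈ X from each level of T. These labels and c lie in G, so c∧[T] ∈ G.

**(I3) Direct limits.** If κ is inaccessible and |B_γ|<κ for all γ<κ, then ⋃_{γ<κ} B_γ is dense in B_κ. This holds because each plan then has fewer than κ nodes.

### 6.2. Lifting towers through an iteration

Call an iteration *allowed* if it uses these limits, and each iterand is forced to be either ∞-subcomplete, or <ω₁-proper and Dee-complete. Let ℐ record the iteration together with names for the witnesses, θ or (θ,ψ,e), at each step.

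Fix a regular Θ much larger than ℐ and all these witnesses. From now on, N ranges over Θ-suitable structures in V. Towers and parameters for B_λ/G_β are understood to contain ℐ, H_Θ, β and λ.

**Proposition 6.1.** *In an allowed iteration, B_λ/G_β lifts every tower in N[G_β], for all β ≤ λ.*

*Proof.* Induct on λ. Successor steps follow from Proposition 5.3 by composing lifts.

For limit λ, induct on the length α of the tower, for all β simultaneously. Successor lengths are handled by Lemma 5.2(a). So let α be zero or a limit. Fix 𝐗, u and p, and enumerate X_α as ⟨xₙ⟩.

We apply (I1). The n-th state, at a stage γₙ, records the earlier choices together with:

* an index αₙ and a lift 𝐗ⁿ of 𝐗↾[αₙ,α] over u in N[G_{γₙ}];
* a condition pₙ ∈ B_λ/G_{γₙ};
* a finite tuple uₙ ∈ N[G_β], lying in the first model of 𝐗ⁿ and including u, pₙ and γₙ.

Let πₙ: X_α → X_αⁿ∩N[G_β] be the isomorphism. Start with γ₀ = β, α₀ = 0, 𝐗⁰ = 𝐗 and p₀ = p. The next state is obtained in three steps.

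1. If α is a limit, choose a successor α_{n+1} with αₙ<α_{n+1}<α such that Z = Xⁿ_{α_{n+1}} contains πₙ(xₙ). Choose it above the n-th term of a fixed cofinal sequence in α. By the inner induction and Lemma 5.1, find in Z a condition p′ ≤ pₙ in B_λ/G_{γₙ} and a name Ẏⁿ that p′ forces to be a lift of 𝐗ⁿ↾[αₙ,α_{n+1}) over uₙ. We may take Ẏⁿ to be a B_λ-name in Z∩N. If α = 0, put α_{n+1} = 0, Z = X₀ⁿ and p′ = pₙ, and omit the name.

2. Choose p_{n+1} ≤ p′ in Z∩(B_λ/G_{γₙ}), lying in πₙ(xₙ) if that is a ground-model dense open subset of B_λ. If πₙ(xₙ) is an ordinal below λ, let γ_{n+1} be the maximum of it and γₙ. Otherwise let γ_{n+1} = γₙ. Form u_{n+1} by appending πₙ(xₙ), p_{n+1}, γ_{n+1} and Ẏⁿ to uₙ.

3. By the outer induction, some condition in B_{γ_{n+1}}/G_{γₙ} below p_{n+1}|γ_{n+1} forces that 𝐗ⁿ↾[α_{n+1},α] has a lift 𝐗^{n+1} over u_{n+1}.

By (I1), some condition in B_λ/G_β forces an infinite sequence of such states. Each sequence ⟨πₙ(x)⟩ₙ is eventually constant. So the πₙ converge to an elementary π: X_α → N[G_β] that fixes u. Its range X′ contains every uₙ.

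The pₙ generate a filter generic over X′∩N, the γₙ are cofinal in X′∩λ, and pₙ|γₙ ∈ G for all n. By (I2), every pₙ lies in G. In particular, the condition we found can be strengthened to lie below p.

Thus X′[G] is a lift of X_α over u. This finishes the case α = 0. For limit α, apply Lemma 5.2(b) to the towers (Ẏⁿ)^G. ∎

## 7. No new reals

**Theorem 7.1.** *Assume CH. Then allowed iterations add no reals.*

*Proof.* Suppose that λ is least such that some p ∈ B_λ forces a name ṙ to be a new real. Then H_{ω₁} is unchanged at every stage below λ.

Choose a regular τ and A ⊆ τ such that N* = L_τ[A] contains H_Θ and is closed under countable sequences. Take a continuous ω₁-chain of countable elementary submodels of a much larger H_χ, with each closed initial segment belonging to the next model. Let the first model contain N*, ℐ, H_Θ, λ, p and ṙ.

Intersecting with N* gives a chain ⟨X_k : k<ω₁⟩. Its models are full, because N* is regular in L_{τ⁺}[A]. So its restrictions to closed intervals are towers. Put R_k = X_k∩H_{ω₁}. By CH, ⋃_k R_k = H_{ω₁}.

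Let N̄ be the collapse of X₀, and use bars for objects of N̄. Let Ḡ be N̄-generic for the algebra at a stage β̄ ≤ λ̄. A *realization* of Ḡ in N is an elementary σ: N̄ → N, lying in an extension V[G_β], such that:

* σ sends the collapses of ℐ, H_Θ and λ back to these objects;
* σ(β̄) = β and σ[Ḡ] ⊆ G_β.

An *[i,j]-tower over σ* is a tower ⟨Y_k : i≤k≤j⟩ in N[G_β] with σ ∈ Yᵢ and Y_k∩H_{ω₁}^V = R_k for all k.

Let Ḡ ⊆ H̄ be N̄-generic filters in V, at stages β̄<γ̄≤λ̄. Say that [i,j] *secures* (Ḡ,H̄) if the following is forced for all N and β:

> For every realization σ of Ḡ in N that has an [i,j]-tower over it, and every a ∈ N̄, some condition in B_{σ(γ̄)}/G_β forces that there is a realization σ′ of H̄ in N with σ′(a) = σ(a).

**Claim 1.** *Suppose that [i,j] secures (Ḡ,H̄), that j<i′≤j′, and that H̄ ∈ R_{i′}. If σ has an [i,j′]-tower over it, then we can also require σ′ to have an [i′,j′]-tower over it.*

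Let 𝐘 be the given tower. Let N′[G_β] be the initial segment associated with 𝐘↾[i,j] in Lemma 5.1. Apply the definition of securing to N′. By the remark after that lemma, the condition and a name for σ′ can be found in Y_{i′}. By Proposition 6.1, extend this condition to lift 𝐘↾[i′,j′] over that name. The lifted tower has σ′ in its first model and has the same traces R_k. This proves Claim 1.

**Claim 2.** *Let β̄<γ̄≤λ̄. Let Ḡ ∈ V be N̄-generic at stage β̄, and let b̄ be a condition at stage γ̄ with b̄|β̄ ∈ Ḡ. For every i<ω₁ there are a countable j ≥ i and an N̄-generic H̄ ⊇ Ḡ∪{b̄} at stage γ̄ such that [i,j] secures (Ḡ,H̄).*

We induct on γ̄.

*Case 1: γ̄ = β̄+1.* Take j = i. Any realization σ extends to an elementary σ*: N̄[Ḡ] → N[G_β] with full range. If N̄[Ḡ] regards the iterand Q̄ as being of the ∞-subcomplete kind, then any H̄ works, by the definition of ∞-subcompleteness.

Otherwise, let (θ̄,ψ,ē) be the witness for Q̄, and let Z̄ be H_θ̄ as computed in N̄[Ḡ]. Choose a condition of Q̄ forcing b̄ into the generic filter. These data determine the sets 𝒢_y in V, independently of any realization.

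If there is no realization, securing is vacuous. If there is one, then Z̄ is the collapse of Z = σ*[Z̄], an elementary submodel of the corresponding H_θ of V[G_β]. Since β<λ, the sets 𝒢_y are the same in V and V[G_β], so (D1) holds for them. Choose in V a filter

K ∈ ⋂_{y∈Rᵢ} 𝒢_y,

and put H̄ = Ḡ∗K.

Now let σ be any realization, with σ ∈ Yᵢ as in the definition of securing. Then Z ∈ Yᵢ. By elementarity, (D2) has a witness y in Yᵢ∩H_{ω₁} = Rᵢ. Hence σ*[K] has a lower bound, and σ′ = σ works.

*Case 2: γ̄ is any other successor.* Use the induction hypothesis to reach the predecessor of γ̄, obtaining a filter and a securing interval [i,j₀]. Choose i′>j₀ such that this filter belongs to R_{i′}. Apply Case 1 at i′, and combine the two steps by Claim 1.

*Case 3: γ̄ is a limit.* Choose β̄ = γ̄₀<γ̄₁<⋯ cofinal in γ̄. Enumerate the dense open subsets of the γ̄-th algebra that belong to N̄. Start with Ḡ₀ = Ḡ, b̄₀ = b̄ and i₀ = i. Recursively choose:

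* b̄_{n+1} ≤ b̄ₙ in the n-th dense set, with b̄_{n+1}|γ̄ₙ ∈ Ḡₙ;
* Ḡ_{n+1} at stage γ̄_{n+1} containing b̄_{n+1}|γ̄_{n+1}, and jₙ such that [iₙ,jₙ] secures (Ḡₙ,Ḡ_{n+1});
* i_{n+1}>jₙ with Ḡ_{n+1} ∈ R_{i_{n+1}}.

Let H̄ be generated by the b̄ₙ, and put j = supₙ iₙ. Then H̄ is N̄-generic, and its restriction to stage γ̄ₙ is Ḡₙ.

Let σ₀ realize Ḡ and have an [i,j]-tower over it, and let a ∈ N̄. Apply (I1) below σ₀(γ̄). The n-th state is a realization σₙ of Ḡₙ together with an [iₙ,j]-tower over it. Claim 1 supplies the next state. We require σ_{n+1} to agree with σₙ on a, on γ̄, and on the first n elements in a fixed enumeration of N̄.

The σₙ converge to an elementary σ′ that maps every Ḡₙ into the generic filter. By (I2), it maps H̄ into the generic filter. This proves Claim 2.

Apply Claim 2 with β̄ = 0, γ̄ = λ̄, b̄ = p̄ and i = 1, obtaining H̄ ∈ V and j. The inverse of the collapse of X₀ realizes the trivial filter, and ⟨X_k : 1≤k≤j⟩ is a tower over it. So some condition forces that H̄ has a realization sending the collapses of p and ṙ back to p and ṙ.

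This condition forces that p ∈ G. It also forces that ṙ^G is the real computed from the collapsed name by H̄. That real lies in V, a contradiction. ∎

**Proof of Theorem C.** Let κ be supercompact. After a small forcing we may assume CH. Let f: κ → V_κ be a Laver function [L]. Thus, for every set z and every μ, there is an elementary j: V → M with critical point κ such that j(κ)>μ, M is closed under μ-sequences, and j(f)(κ) = z.

Define an allowed iteration of length κ. At stage γ, use f(γ) if it is a name forced to denote a poset of one of the two allowed kinds together with a witness. Otherwise use trivial forcing. Let G be generic. By Theorem 7.1, V[G] has the same reals and the same ω₁ as V, and so it satisfies CH.

Let Q ∈ V[G] be of either kind, with witness cardinal θ, and let ⟨D_ξ : ξ<ω₁⟩ be dense subsets of Q. Choose j: V → M with μ much larger than κ and |H_θ|, such that j(f)(κ) names Q and its witness. We take the name to denote trivial forcing whenever the witness fails.

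The witness remains valid in M[G]. For <ω₁-properness and Dee-completeness, this holds because M[G] and V[G] have the same H_θ. For ∞-subcompleteness, each instance of the definition in M[G] is also an instance in V[G]. Its conclusion says that some condition forces a certain tree to be ill-founded, and this is absolute between the two models.

So Q is the κ-th iterand of the image iteration. Force with the rest of that iteration to obtain G* extending G∗H, where H is Q-generic over V[G]. By (I3), j extends to an elementary map V[G] → M[G*].

By the closure of M, the set j[H] belongs to M[G*]. It generates a filter on j(Q) meeting every j(D_ξ). Since j(ω₁) = ω₁, elementarity gives a filter on Q in V[G] meeting every D_ξ. Hence V[G] satisfies ∞-SCFA, DCFA and CH. ∎
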